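\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\ri}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathbb{I}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\lH}{\widetilde{H}}
\newcommand{\lE}{\widetilde{E}}
\newcommand{\lP}{\widetilde{P}}
\newcommand{\lphi}{\widetilde{\phi}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{An elementary proof of the Gell-Mann and Low formula\\
for a degenerate level}
\author{Claude}
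\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brouder, Panati and Stoltz proved that the Gell-Mann and Low formula holds
for a degenerate eigenvalue of $H_0$, with eigenprojector $\cP_0$, if the
initial state diagonalizes the compression $\cP_0V\cP_0$ of the perturbation.
We give a short proof of their theorem which relies neither on an adiabatic
theorem nor on analytic perturbation theory. The implicit function theorem
continues the initial state into a curve of eigenvectors. The error made in
following this curve is a single oscillatory integral, and it tends to zero
by the step function argument that proves the Riemann--Lebesgue lemma. The
closing of the gap requires no estimate, and the switching function need not
be monotone or twice differentiable.
\end{abstract}

\section{Introduction}

In many-body theory, eigenstates of an interacting Hamiltonian $H_0+V$ are
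commonly produced from those of $H_0$ by turning $V$ on at a small rate
$\eps$. The evolved state carries a phase which diverges as $\eps\to0$.
Gell-Mann and Low~\cite{GML51} cancelled this phase by dividing the state by
its overlap with the initial one. For a simple isolated eigenvalue, Nenciu and
Rasche~\cite{NR89} deduced the convergence of the ratio from the adiabatic
theorem~\cite{BF28,Kato50}.

\medskip

For a degenerate eigenvalue, the ratio may fail to converge~\cite{BSP08}.
Brouder, Panati and Stoltz~\cite{BPS} showed that it does converge if the
initial state is an eigenvector of $\cP_0V\cP_0$, where $\cP_0$ is the
unperturbed eigenprojector. They identify the initial states by analytic
perturbation theory, and compare the true dynamics with two auxiliary
evolutions. The longest part of their proof solves a commutator equation by
contour integrals, and controls the solution and its derivative as the gap
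closes. Schmid~\cite[Section~4.5]{Schmid} later covered non-isolated
eigenvalues as well. He applies an adiabatic theorem without gap condition, in
the line of~\cite{AE99,Teufel01,AFGG}, which in turn rests on the construction
of approximate solutions of the commutator equation.

We prove here the theorem of~\cite{BPS} without these tools. Let $L(t)$ be the
Hamiltonian minus the eigenvalue being followed. The error is the integral of
the propagator applied to the velocity of the eigenvector, and at each time
this velocity lies in the closure of the range of $L(t)$. On a short time
interval it is therefore close to $L(t)x$ for a \emph{constant} vector $x$,
and for $L(t)x$ the Schr\"odinger equation evaluates the integral exactly.
Since $x$ is constant, there is no resolvent to construct or differentiate,
and no integration by parts. Apart from the facts needed to define the
dynamics, the proof uses only the implicit function theorem and basic
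properties of self-adjoint operators.

Several ingredients are borrowed. The integral formula for the error is that
of Duan~\cite{Duan} (see also~\cite[Proposition~10]{AFGG}), who then assumes a
uniform gap and integrates by parts against the reduced resolvent. That a gap
is not needed for adiabatic convergence was found by Avron and
Elgart~\cite{AE99} and, by weak compactness, by Bornemann~\cite{Bornemann};
the role of the closure of the range is explicit in~\cite{AFGG}. Subdivisions
of time occur in~\cite{AR04,FS16}, where the dynamics is approximated on each
piece and then averaged. Our subdivision does not depend on $\eps$, and the
dynamics is never approximated. Finally, dividing out a small parameter before
applying the implicit function theorem is a classical device~\cite{CR71},
close to Kato's reduction process~\cite[Section~II.2.3]{Kato}. What we have
not seen elsewhere is the step function proof of Lemma~\ref{lem:RL}, and the
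resulting route to the theorem.

\section{Statement of the results}

\subsection{Spectral setting}

Let $H_0$ be self-adjoint on a Hilbert space $\cH$, whose inner product is
linear in the second argument. Its domain $D$ is given the graph norm. Let $V$
be symmetric and $H_0$-bounded with relative bound less than~$1$, so that
\[
\lH(\lambda)=H_0+\lambda V,\qquad 0\le\lambda\le1,
\]
is self-adjoint on $D$ by the Kato--Rellich
theorem~\cite[Theorem~X.12]{RS2}. As in~\cite{BPS}, a tilde distinguishes a
function of $\lambda$ from the corresponding function of time. We write
$\sigma_N(\lambda)=\{\lE_1(\lambda),\dots,\lE_N(\lambda)\}$ for the following
group of levels.

\begin{assumption}[Degenerate level]\label{ass:level}
The numbers $\lE_1(\lambda),\dots,\lE_N(\lambda)$ are discrete eigenvalues of
$\lH(\lambda)$, repeated according to multiplicity. They depend continuously
on $\lambda\in[0,1]$ and take a common value $E_0$ at $\lambda=0$.
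\end{assumption}

\begin{assumption}[Isolation]\label{ass:gap}
There is $\Delta^*>0$ such that, for all $\lambda\in[0,1]$, the set
$\sigma_N(\lambda)$ is at distance at least $\Delta^*$ from the rest of the
spectrum of $\lH(\lambda)$.
\end{assumption}

Let $\cP_0$ be the orthogonal projector onto the $N$-dimensional space
$\cE_0=\Ker(H_0-E_0)$.

\begin{assumption}[Splitting]\label{ass:split}
The eigenvalues $\alpha_1,\dots,\alpha_N$ of $\cP_0V\cP_0|_{\cE_0}$ are
distinct, and so are $\lE_1(\lambda),\dots,\lE_N(\lambda)$ for each
$\lambda\in(0,1]$.
\end{assumption}

These are the spectral hypotheses of~\cite{BPS}, where the continuity of the
levels is understood. For $\lambda>0$, the rank-one eigenprojector associated
with $\lE_j(\lambda)$ is denoted by $\lP_j(\lambda)$.

\subsection{Switching procedure}

The Hamiltonian at time $t\le0$ is $H(t)=\lH(f(t))$.

\begin{assumption}[Switching function]\label{ass:f}
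The function $f:(-\infty,0]\to[0,1]$ is $\mathrm{C}^1$, $f(0)=1$, and both $f$
and $f'$ are integrable. In particular, $f(t)\to0$ as $t\to-\infty$.
\end{assumption}

\begin{remark}
In~\cite{BPS}, $f$ is non-decreasing and $\mathrm{C}^2$, with $f$ and $f''$
integrable. Monotonicity gives $\int|f'|\le1$, so every such switching
function is allowed here.
\end{remark}

We recall the standard facts defining the dynamics
(see~\cite[Theorem~X.70]{RS2} and~\cite[Section~2.1]{AFGG}). Since the $H(t)$
are self-adjoint on a common domain and $\mathrm{C}^1$ in $t$ as operators
from $D$ to $\cH$, there is for each $\eps>0$ a unique strongly continuous
unitary propagator $U^\eps(t,s)$ which preserves $D$ and satisfies
$U^\eps(s,s)=\id$ and, for $x\in D$,
\begin{equation}\label{eq:U}
\ri\eps\,\partial_tU^\eps(t,s)x=H(t)U^\eps(t,s)x,\qquad
\ri\eps\,\partial_sU^\eps(t,s)x=-U^\eps(t,s)H(s)x.
\end{equation}
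The evolution in the interaction picture is
\[
U^\eps_{\rm int}(t,s)=\rme^{\ri tH_0/\eps}\,U^\eps(t,s)\,\rme^{-\ri sH_0/\eps},
\]
and $U^\eps_{\rm int}(0,-\infty)\psi$ stands for the limit of
$U^\eps_{\rm int}(0,s)\psi$ as $s\to-\infty$. For the states considered below,
the existence of this limit comes out of the proof.

\subsection{Main result}

\begin{theorem}[Brouder, Panati and Stoltz]\label{thm:main}
Let Assumptions~\ref{ass:level}--\ref{ass:f} hold, and let
$(\psi_1,\dots,\psi_N)$ be an orthonormal basis of $\cE_0$ with
$\cP_0V\psi_j=\alpha_j\psi_j$. The levels can be numbered so that
\[
P_j(-\infty):=\lim_{\lambda\downarrow0}\lP_j(\lambda)
=|\psi_j\rangle\langle\psi_j|,\qquad 1\le j\le N.
\]
If the final projector $P_j(0):=\lP_j(1)$ satisfies
\begin{equation}\label{eq:overlap}
\|P_j(-\infty)-P_j(0)\|<1,
\end{equation}
then, in the norm of $\cH$,
\begin{equation}\label{eq:GML}
\lim_{\eps\to0}
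\frac{U^\eps_{\rm int}(0,-\infty)\psi_j}
{\langle\psi_j,U^\eps_{\rm int}(0,-\infty)\psi_j\rangle}
=\frac{P_j(0)\psi_j}{\|P_j(0)\psi_j\|^2},
\end{equation}
which is an eigenvector of $H_0+V$ with eigenvalue $\lE_j(1)$.
\end{theorem}

The proof has three steps:
\begin{enumerate}[(i)]
\item $\psi_j$ is continued into a smooth curve of eigenvectors
(Section~\ref{sec:curve});
\item the difference between the evolved state and the endpoint of this curve
is written as an integral (Section~\ref{sec:integral});
\item this integral is shown to vanish as $\eps\to0$
(Section~\ref{sec:limit}).
\end{enumerate}
Section~\ref{sec:ext}, which is not needed for the theorem, gives a rate of
convergence and relaxes the spectral assumptions.

\section{Proof of the results}

\subsection{Continuation of the initial states}\label{sec:curve}

The first lemma is a special case of Rellich's theorem on analytic
families~\cite[Sections~II.6 and~VII.3]{Kato}. We prove it directly, by one
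argument for the degenerate point and for all other points.

\begin{lemma}\label{lem:curve}
After a renumbering of the levels, each $\lE_j$ is smooth on $[0,1]$, and
there is a smooth map $\lphi_j:[0,1]\to D$ such that $\lphi_j(0)=\psi_j$ and
\begin{equation}\label{eq:curve}
\lH\lphi_j=\lE_j\lphi_j,\qquad \|\lphi_j\|=1,\qquad
\langle\lphi_j,\lphi_j'\rangle=0 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Local solutions.} Fix $\lambda_0\in[0,1]$ and
$e\in\sigma_N(\lambda_0)$. Let $P$ be the eigenprojector of $\lH(\lambda_0)$
for $e$, let $Q=\id-P$, and let $\psi\in\Ran P$ be a unit vector with
$PV\psi=\alpha\psi$. The eigenvalue $\alpha$ of $PVP|_{\Ran P}$ is simple, by
assumption if $\lambda_0=0$, and because $P$ has rank one otherwise. We use
the factorization
\begin{equation}\label{eq:factor}
\lH(\lambda_0+s)-e-s\mu
=(sP+Q)\Big[\lH(\lambda_0)-e+(P+sQ)(V-\mu)\Big].
\end{equation}
Let $F(s,\mu,y)$ be the bracket applied to $\psi+y$, for $\mu\in\CC$ and
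$y\in D\cap\psi^\perp$. This is a continuous polynomial map into $\cH$, and
$F(0,\alpha,0)=0$. Its differential in $(\mu,y)$ at that point is
\[
(m,y)\longmapsto
\underbrace{\big(\lH(\lambda_0)-e\big)Qy}_{\in\,\Ran Q}
\;+\;\underbrace{(PVP-\alpha)Py-m\psi+PVQy}_{\in\,\Ran P}.
\]
It is bijective. Indeed, any prescribed value of the first component is
reached by exactly one $Qy$, because $e$ is isolated. Any prescribed value of
the second is then reached by exactly one pair $(m,Py)$, because $\alpha$ is
simple. The implicit function theorem yields smooth $\mu(s)$, $y(s)$ with
$F(s,\mu(s),y(s))=0$, $\mu(0)=\alpha$ and $y(0)=0$. By~\eqref{eq:factor},
$\psi+y(s)$ is an eigenvector of $\lH(\lambda_0+s)$ with eigenvalue
$e+s\mu(s)$.

For small $s$ with $\lambda_0+s\in[0,1]$, this eigenvalue lies in
$\sigma_N(\lambda_0+s)$ by Assumption~\ref{ass:gap}. The levels being
continuous and distinct on $(0,1]$, it coincides with a single one of them.
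For $\lambda_0>0$, the choice $e=\lE_j(\lambda_0)$ gives the level $\lE_j$.
For $\lambda_0=0$, the choices $\psi=\psi_1,\dots,\psi_N$ give $N$ different
levels, since their slopes $\alpha_1,\dots,\alpha_N$ differ. We number the
levels accordingly.

\smallskip
\emph{Choice of the phase.} Normalize each local eigenvector to a unit vector
$u(\lambda)$, and multiply it by the phase
$\exp\big(-\int_{\lambda_0}^\lambda\langle u,u'\rangle\big)$. The result
satisfies~\eqref{eq:curve}. Two solutions of~\eqref{eq:curve} on a subinterval
of $(0,1]$ differ by a phase factor, since $\lE_j$ is simple there, and the
last condition in~\eqref{eq:curve} forces this factor to be constant. Cover
$[0,1]$ by finitely many of the local intervals, and adjust these constants
from left to right, starting from the solution through $\psi_j$.
\end{proof}

In particular, $\lP_j(\lambda)=|\lphi_j(\lambda)\rangle\langle\lphi_j(\lambda)|$
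tends to $|\psi_j\rangle\langle\psi_j|$ as $\lambda\downarrow0$, which is the
first claim of Theorem~\ref{thm:main}.

\subsection{The error as an integral}\label{sec:integral}

Fix $j$, and set $E(t)=\lE_j(f(t))$, $\phi(t)=\lphi_j(f(t))$ and
\[
L(t)=H(t)-E(t),\qquad
W^\eps(t)=\exp\Big(\frac{\ri}{\eps}\int_t^0E(r)\,dr\Big)\,U^\eps(0,t).
\]
The operators $W^\eps(t)$ are unitary and strongly continuous in $t$, and
\eqref{eq:U} gives
\begin{equation}\label{eq:W}
W^\eps(t)L(t)x=-\ri\eps\,\frac{d}{dt}\,W^\eps(t)x,\qquad x\in D.
\end{equation}
Since $L(t)\phi(t)=0$, the derivative of $W^\eps\phi$ is $W^\eps\phi'$. Hence
\[
W^\eps(s)\phi(s)=\phi(0)-\int_s^0W^\eps(t)\phi'(t)\,dt .
\]
Now let $s\to-\infty$. The functions $\|\phi'\|\le C|f'|$ and $|E-E_0|\le Cf$
are integrable. Moreover $\phi(s)\to\psi_j$, and $H_0\psi_j=E_0\psi_j$ gives
$W^\eps(s)\psi_j=\exp\big(\frac{\ri}{\eps}\int_s^0(E-E_0)\big)\,
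U^\eps_{\rm int}(0,s)\psi_j$. Therefore $U^\eps_{\rm int}(0,-\infty)\psi_j$
exists, and
\begin{equation}\label{eq:error}
\rme^{\ri\theta/\eps}\,U^\eps_{\rm int}(0,-\infty)\psi_j
=\phi(0)-\int_{-\infty}^0W^\eps(t)\phi'(t)\,dt,
\qquad \theta=\int_{-\infty}^0\big(E(t)-E_0\big)\,dt .
\end{equation}

\subsection{The adiabatic limit}\label{sec:limit}

\begin{lemma}\label{lem:RL}
Let $I\subset(-\infty,0]$ be an interval, and let $g:I\to\cH$ be continuous
and integrable, with $g(t)\perp\Ker L(t)$ for all $t\in I$. Then
$\int_IW^\eps(t)g(t)\,dt\to0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Since $\|W^\eps g\|=\|g\|$ is integrable and independent of $\eps$, we may
assume that $I$ is compact. Let $\delta>0$. For each $s\in I$,
self-adjointness gives $g(s)\in(\Ker L(s))^\perp=\overline{\Ran L(s)}$, so
there is $x\in D$ with $\|g(s)-L(s)x\|<\delta$. By continuity, the same $x$
satisfies $\|g(t)-L(t)x\|<\delta$ for $t$ near $s$. By compactness, there are
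a subdivision $t_0<\dots<t_n$ of $I$ and vectors $x_1,\dots,x_n\in D$, all
independent of $\eps$, such that
\[
\|g(t)-L(t)x_k\|<\delta\qquad\text{for }t\in[t_{k-1},t_k].
\]
By~\eqref{eq:W},
\[
\int_{t_{k-1}}^{t_k}W^\eps(t)L(t)x_k\,dt
=-\ri\eps\,\big(W^\eps(t_k)-W^\eps(t_{k-1})\big)x_k .
\]
Summing over $k$ gives
$\big\|\int_IW^\eps g\big\|\le\delta\,|I|+2\eps\sum_k\|x_k\|$. Let $\eps\to0$,
and then $\delta\to0$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main}.}
Lemma~\ref{lem:RL} applies on $I=(-\infty,0]$ to
$g(t)=\phi'(t)=f'(t)\,\lphi_j'(f(t))$. Indeed, if $f(t)>0$, then $\Ker L(t)$
is spanned by $\phi(t)$, which is orthogonal to $\phi'(t)$
by~\eqref{eq:curve}. If $f(t)=0$, then $t$ is an interior minimum of $f$, so
that $\phi'(t)=0$. Thus~\eqref{eq:error} yields
\begin{equation}\label{eq:limit}
\lim_{\eps\to0}\rme^{\ri\theta/\eps}\,U^\eps_{\rm int}(0,-\infty)\psi_j=\phi(0).
\end{equation}
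We have $\langle\psi_j,\phi(0)\rangle\ne0$, since otherwise
$(P_j(-\infty)-P_j(0))\psi_j=\psi_j$, contrary to~\eqref{eq:overlap}. The
ratio in~\eqref{eq:GML} is therefore defined for small $\eps$. The phase
$\rme^{\ri\theta/\eps}$ cancels in it, and it converges to
\[
\frac{\phi(0)}{\langle\psi_j,\phi(0)\rangle}
=\frac{P_j(0)\psi_j}{\|P_j(0)\psi_j\|^2}.
\]
This is a non-zero multiple of $\phi(0)=\lphi_j(1)$, hence an eigenvector of
$H_0+V$ for $\lE_j(1)$. \qed

\subsection{Extensions}\label{sec:ext}

\paragraph{Rate of convergence.}
For the switching functions of~\cite{BPS}, the proof given there bounds the
error in~\eqref{eq:GML} by $\mathrm{O}(\eps^{1/3})$. This information is not
lost: the usual integration by parts, applied to~\eqref{eq:error}, gives
$\mathrm{O}(\eps^{1/2})$.

Assume that $f$ is non-decreasing and $\mathrm{C}^2$ with $f''$ integrable, so
that $f'$ is bounded. The slopes $\alpha_k$ being distinct, $\lE_j(\lambda)$
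is at distance at least $c\lambda$ from the rest of the spectrum, for some
$c>0$. For $\lambda>0$, the operator $B=\lH-\lE_j+\lP_j$ thus has an inverse
of norm $\mathrm{O}(1/\lambda)$. The same bound holds from $\cH$ to $D$, since
$\lH B^{-1}=\id+(\lE_j-\lP_j)B^{-1}$ and the graph norms of the $\lH(\lambda)$
are uniformly equivalent. The vector $\chi=B^{-1}\lphi_j'$ is orthogonal to
$\lphi_j$, and satisfies
\[
(\lH-\lE_j)\chi=\lphi_j',\qquad
\|\chi\|_D\le\frac C\lambda,\qquad
\|\chi'\|=\big\|B^{-1}(\lphi_j''-B'\chi)\big\|\le\frac C{\lambda^2}.
\]
For $\eps<1$, choose $T$ with $f(T)=\eps^{1/2}$. The times $t\le T$ contribute
at most $Cf(T)$ to the integral in~\eqref{eq:error}. On $[T,0]$ we have
$\phi'=Lx$ with $x(t)=f'(t)\chi(f(t))$, so that, by~\eqref{eq:W},
\[
\Big\|\int_T^0W^\eps\phi'\Big\|
\le\eps\Big(\|x(0)\|+\|x(T)\|+\int_T^0\|x'\|\Big)
\le C\eps\Big(\frac1{f(T)}+\int_T^0\Big(\frac{|f''|}{f}+\frac{f'}{f^2}\Big)\Big)
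\le\frac{C'\eps}{f(T)} .
\]
Both contributions are $\mathrm{O}(\eps^{1/2})$.

\paragraph{Crossings and further degeneracies.}
Drop Assumptions~\ref{ass:level}--\ref{ass:split}, and suppose only that
$\lH(\lambda)$ has an eigenvalue $\lE(\lambda)$ and a unit eigenvector
$\lphi(\lambda)$, both $\mathrm{C}^1$ on $[0,1]$, with
\begin{equation}\label{eq:general}
\lphi'(\lambda)\perp\Ker\big(\lH(\lambda)-\lE(\lambda)\big)
\qquad\text{for all $\lambda$ outside a finite set $Z$.}
\end{equation}
Then~\eqref{eq:limit} still holds, with $\lphi(0)$ in place of $\psi_j$ and
$E_0=\lE(0)$. Indeed, the derivation of~\eqref{eq:error} is unchanged. On
$f^{-1}(Z)$, the derivative $f'$ vanishes except at isolated points, so this
set does not contribute to the integral. Its complement is a countable union
of disjoint intervals. Lemma~\ref{lem:RL} applies to each of them, and the sum
tends to zero by dominated convergence. The Gell-Mann and Low ratio therefore
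converges whenever $\langle\lphi(0),\lphi(1)\rangle\ne0$.

This covers the crossings, higher order splittings and permanent degeneracies
discussed in~\cite[Section~3.4]{BPS}. Here, and only here, we appeal to
Rellich's theorem~\cite[Sections~II.6 and~VII.3]{Kato}. Under
Assumptions~\ref{ass:level} and~\ref{ass:gap}, it states that
$\sigma_N(\lambda)$ consists of real analytic branches $\lE(\lambda)$, whose
eigenprojectors agree, except at finitely many $\lambda$, with real analytic
families of orthogonal projectors $\lP(\lambda)$. Given a unit vector in
$\Ran\lP(0)$, Kato's parallel transport $\lphi'=[\lP',\lP]\lphi$ continues it
into unit vectors of $\Ran\lP(\lambda)$ with $\lP\lphi'=0$~\cite{Kato50}, and
\eqref{eq:general} follows.

\end{document}
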